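\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\type}{\operatorname{type}}

\begin{document}

\title{The Planar Slope Number of Planar Partial $k$-Trees\\
Is Almost Linear in the Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A straight-line drawing of a graph of maximum degree $\Delta$ needs at least
$\Delta/2$ slopes. We prove that, for every fixed $k$, a single set of
$\Delta^{1+o(1)}$ slopes suffices to draw all plane graphs of treewidth at most
$k$ and maximum degree at most $\Delta$, without crossings and with their given
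embeddings. The exponent is optimal. For $k=3$ this improves the bound
$\cO(\Delta^5)$ of Jel\'{\i}nek et al.\ [Graphs and Combinatorics 29,
pp.~981--1005 (2013)]. For larger $k$ it answers their question about planar
partial $k$-trees with an almost tight bound.
\end{abstract}

\section{Introduction}

A \emph{straight-line embedding} of a graph is a drawing whose edges are
non-crossing segments. The \emph{planar slope number} of a planar graph is the
least number of distinct edge-slopes in such a drawing. For a \emph{plane}
graph, which comes with a combinatorial embedding and an outer face, the
\emph{plane slope number} is the same minimum taken over the drawings that
respect these data. Both numbers are at least $\Delta/2$, where $\Delta$ is the
maximum degree.

Drawings with few slopes were first studied by Wade and Chu~\cite{wc}, who
allowed crossings. In that setting, graphs of maximum degree five can require
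arbitrarily many slopes~\cite{bmw,pp}. Dujmovi\'c et al.~\cite{desw} asked
whether the planar slope number is bounded in terms of $\Delta$. Keszegh, Pach
and P\'alv\"olgyi~\cite{kpp} proved that it is at most $2^{\cO(\Delta)}$, and
gave examples that need $3\Delta-6$ slopes.

Much of the work on this gap concerns graphs of small treewidth. Recall that
the graphs of treewidth at most $k$ are also called \emph{partial $k$-trees}.
Linear bounds are known for outerplanar graphs~\cite{kmw}, partial
2-trees~\cite{llmn} and Halin graphs~\cite{cddlm}. Jel\'{\i}nek et
al.~\cite{jjkltv} proved the bound $\cO(\Delta^5)$ for plane partial 3-trees,
and raised the question of planar partial $k$-trees for larger $k$. Chaplick et
al.~\cite{cddlm} obtained $\cO(\Delta^2)$ for nested pseudotrees, a class of
treewidth four, as a first step towards 2-outerplane graphs.

We determine the exponent of $\Delta$ for every fixed treewidth.

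\begin{theorem}\label{thm:main}
For every $k$ there is a constant $C_k$ with the following property. For every
$\Delta\ge3$ there is a set of at most
\[
\Delta\cdot\exp\bigl(C_k\sqrt{\log\Delta\,\log\log\Delta}\,\bigr)
\]
slopes such that every plane partial $k$-tree of maximum degree at most
$\Delta$ has a straight-line embedding that respects its combinatorial
embedding and uses only these slopes.
\end{theorem}

Thus for each $k\ge1$, the largest planar slope number of a planar partial
$k$-tree of maximum degree $\Delta$ is $\Delta^{1+o(1)}$, and the same holds
for the plane slope number. The theorem improves the bounds $\cO(\Delta^5)$ and
$\cO(\Delta^2)$ above, and it applies to $\ell$-outerplane graphs for every
fixed $\ell$. It does not settle the case of arbitrary planar graphs.

Our proof builds on~\cite{jjkltv}. From there we take tripods and bubbles, the
nesting of small drawings in finitely many standard orientations, and the idea
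of drawing a long zigzag self-similarly. Rounding to a grid of locally chosen
dyadic size is an idea from~\cite{kpp}. We also use weight-balanced search
trees~\cite{meh}, in a role similar to the one they have in adjacency
labelling~\cite{degjmm}.

The bound in~\cite{jjkltv} is the number of shapes of a face times the number
of positions of a vertex inside it. We avoid this product by a trade-off: a
face that contains a $w$-fraction of the edges at a vertex has only about $1/w$
positions relative to that vertex. The main new tool is
Lemma~\ref{lem:bubble}, which draws a triangulated polygon with almost no loss
in this trade-off. The second is a reduction of the outermost layer of a graph
of bounded treewidth to a tripod in boundedly many rounds of contractions.

\section{Preliminaries}

All graphs are simple and logarithms are natural. We fix $k\ge3$ and assume
that $\Delta$ is large in terms of $k$; the smaller values of $\Delta$ are
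covered by increasing $C_k$. Implicit constants depend only on $k$. We put
\[
M=\Bigl\lceil\exp\sqrt{\log\Delta\,\log\log\Delta}\,\Bigr\rceil
\]
and write $\tO(x)$ for a quantity bounded by $M^{\cO(1)}x$. In particular,
$\log\Delta=\tO(1)$.

A \emph{triangulation} is a plane graph all of whose faces, including the outer
one, are triangles. The vertices not on the outer face are \emph{inner}. We use
three standard facts.
\begin{itemize}
\item A placement of the vertices of a triangulation is a straight-line
embedding if every inner face is \emph{proper}, that is, drawn as a
nondegenerate triangle with the prescribed orientation.
\item Every 3-vertex cut of a triangulation induces a triangle.
\item (Hex lemma.) Colour the vertices of a triangulated disc red and blue so
that the boundary consists of two red and two blue arcs. Then a red path joins
the red arcs, or a blue path joins the blue arcs.
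\end{itemize}

\begin{observation}\label{obs:cross}
Suppose that a graph contains two families, each consisting of $k+2$ disjoint
connected subgraphs, and that every member of the first meets every member of
the second. Then its treewidth exceeds $k$.
\end{observation}
\begin{proof}
The unions of one member of each family are connected and intersect pairwise.
In any tree decomposition, some bag therefore meets all these unions. But a set
of at most $k+1$ vertices misses a member of each family.
\end{proof}

We count slopes with the following convention. A quantity computed by our
construction \emph{has $m$ options} if it takes at most $m$ values altogether,
over all inputs with the given $k$ and $\Delta$ and all places where it is
computed. Often each occurrence of the quantity carries a weight $w=\cO(1)$. We
then say that it \emph{has $\tO(1/w)$ options} if, for every $t\in(0,1]$, the
occurrences with $w\ge t$ take $\tO(1/t)$ values.

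If $X$ has $\tO(1/u)$ options, where always $u\ge\Delta^{-\cO(1)}$, and $Y$ has
$\tO(1/w)$ options, then $(X,Y)$ has $\tO(1/(uw))$ options. To see this, count
separately for each of the $\cO(\log\Delta)$ values of
$\lfloor\log_2u\rfloor$. We call this the \emph{product rule}.

A \emph{dyadic interval} has the form $[j2^{-h},(j+1)2^{-h}]$ with integers $j$
and $h$. There are $\cO(1/t)$ dyadic intervals of length at least $t$ in
$[0,1]$.

\begin{lemma}\label{lem:dyadic}
Let $g_1,\dots,g_m>0$ be \emph{gap weights} with sum at most $1$, and let
$w_1,\dots,w_{m-1}\ge0$ be \emph{point weights} with sum $\cO(1)$. There are
numbers $0=t_0<\dots<t_m=1$ such that each $[t_{i-1},t_i]$ is a dyadic interval
of length $\Omega(g_i)$, and $t_i$ has denominator
$\cO(1/(g_i+g_{i+1}+w_i))$ for $0<i<m$.
\end{lemma}
\begin{proof}
Give each index $0<i<m$ the weight $g_i+g_{i+1}+w_i$. Put a weighted median at
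$1/2$, and recurse on the smaller and the larger indices in the two halves. An
index that receives the denominator $2^h$ has weight $\cO(2^{-h})$. Each final
gap is a dyadic interval whose length is the reciprocal of the larger
denominator of its ends.
\end{proof}

\section{Plane partial $k$-trees}

This section contains the proof of Theorem~\ref{thm:main}. We first introduce
the structure on which the drawing is based.

Let $G$ be a triangulation with at least one inner vertex, and let
$A_1,A_2,A_3$ be its outer vertices in counterclockwise order. A \emph{spoke}
is an edge between an outer and an inner vertex. The inner neighbours of $A_i$
form a path in their order around $A_i$, called the \emph{rim} of $A_i$. We
direct it so that $A_i$ is on its right. The vertices of the three rims form
the \emph{first layer}. The \emph{frame} is the subgraph induced by the first
layer and the outer vertices. Note that no vertex of the first layer lies
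strictly inside a cycle of inner vertices.

\begin{definition}
The frame is a \emph{tripod} if it is a triangulation and every two adjacent
vertices of the first layer have a common outer neighbour.
\end{definition}

As we shall see, this is the tripod of~\cite{jjkltv} together with its
surrounding triangle, except that the centre may be a triangle instead of a
vertex.

Let $xy$ be an edge such that $x$ is in the first layer, $y$ is inner, and $x$
and $y$ have no common outer neighbour. The triangles through $xy$ whose
interior lies on a given side of $xy$ are nested. Let $xyp$ and $xyq$ be the
largest ones on the two sides. We call them the \emph{pockets} of $xy$, and we
call the inner vertices $p$ and $q$ its \emph{tips}. To \emph{reduce} $xy$, we
delete the vertices inside the pockets, contract $y$ into $x$, and merge the
two pairs of parallel edges. The result is a triangulation. No vertex of the
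first layer is deleted, and the spokes and rim edges before and after the
reduction correspond bijectively.

A \emph{round} reduces all edges of an induced matching of such edges. These
reductions do not interfere with each other: every edge of the matching has an
end in the first layer and contains no tip of another edge, so it lies outside
the pockets of the other edges.

The proof is divided into three propositions. The first and the third together
give Theorem~\ref{thm:main}, and the second is used to prove the third. Put
$c=6k+9$.

\begin{proposition}\label{pro:tri}
Every plane partial $k$-tree of maximum degree at most $\Delta$ is a plane
subgraph of a triangulation of treewidth $\cO(k)$ and maximum degree
$\cO(\Delta)$.
\end{proposition}

\begin{proposition}\label{pro:red}
Let $G$ be a triangulation of treewidth at most $k$ with an inner vertex. There
is a sequence $G=G_0,G_1,\dots,G_N$ with $N=\cO(k)$, each term obtained from
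the previous one by a round, such that the frame of $G_N$ is a tripod and every
vertex of $G_N$ is formed from at most $c$ vertices of $G$. The rounds come in
two phases. In the first, each reduced edge has only one end in the first
layer. In the second, its ends and its tips are all in the first layer.
\end{proposition}

\begin{proposition}\label{pro:draw}
There is a set of $\tO(\Delta)$ slopes with which every triangulation of
treewidth at most $k$ and maximum degree at most $\Delta$ has a straight-line
embedding that respects its combinatorial embedding.
\end{proposition}

\subsection{Proof of Proposition~\ref{pro:tri}}

We need two known results. Robertson, Seymour and Thomas~\cite{rst} proved that
a planar graph with no $n\times n$ grid minor has treewidth at most $6n-5$.
Wood~\cite{wood}, improving on Ding and Oporowski~\cite{do}, proved that every
graph of treewidth $t$ has a tree decomposition of width at most $14t+13$ in
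which each vertex $v$ lies in at most $\deg(v)+1$ bags.

Let $G$ be the given graph; we may assume that it has at least three vertices.
In each face, link the components of the boundary one after another by new
edges. These edges are bridges, and a vertex receives at most two of them per
incident face. We may therefore assume that $G$ is connected, with maximum
degree $\cO(\Delta)$.

Inside each face, with boundary walk $v_1\dots v_m$, draw a new cycle
$u_1\dots u_m$, called a \emph{ring}, and join $u_i$ to $v_i$ and $v_{i+1}$.
Call the result $G'$. The old degrees are tripled, the new vertices have degree
four, and every face not bounded by a ring is a triangle. Contracting each
$u_i$ into $v_i$ gives back $G$, and identifies only vertices at distance at
most two.

Suppose that $G'$ has a $(3k+8)\times(3k+8)$ grid minor. Discard the two
outermost cycles of the grid, and consider what remains of the rows and columns
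numbered $3,6,\dots,3k+6$. Two vertices of $G'$ in different chosen rows are
separated by two disjoint cycles, so their distance is at least three. The same
holds for columns. The images in $G$ of the chosen rows and columns then
contradict Observation~\ref{obs:cross}. Hence $G'$ has treewidth $\cO(k)$.

Apply Wood's theorem to $G'$ and turn every bag into a clique. We get a chordal
graph $H\supseteq G'$ of treewidth $\cO(k)$ in which the ring vertices have
degree $\cO(k)$. Triangulate the face bounded by each ring by repeatedly adding
a chord that belongs to $H$. The rings are disjoint induced cycles of $G'$, so
no parallel edges arise. Finally, choose as the outer face a triangle contained
in the outer face of $G$.\qed

\subsection{Proof of Proposition~\ref{pro:red}}

Bounded treewidth enters through the next lemma, which is related to the bounds
on connected treewidth in~\cite{hw}.

\begin{lemma}\label{lem:connect}
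Let $Z=x_1\dots x_n$ be a cycle in a triangulation of treewidth at most $k$.
There is an index $1<j<n$ and a connected set of at most $2k+3$ vertices,
consisting of $x_j$ and vertices strictly inside $Z$, that is adjacent to both
$x_1$ and $x_n$.
\end{lemma}
\begin{proof}
We work in the disc bounded by $Z$, and call a path \emph{clean} if its
internal vertices avoid $Z$. Let $d(v)$ and $d'(v)$ be the lengths of shortest
clean paths to $v$ from $x_1$ and from $x_n$, possibly infinite. Among the
indices $2,\dots,n-1$, let $j$ be the largest with $d(x_j)\le k+2$, and let
$j'$ be the smallest with $d'(x_{j'})\le k+2$. If $j'\le j$, then the two
corresponding paths end at the same vertex or, by planarity, share an internal
vertex. Their internal vertices together with $x_j$ form the required set.

Suppose that $j<j'$, and fix $1\le i\le k+2$. Colour red the vertices
$x_2,\dots,x_j$ and $x_n$, as well as the vertices $v$ strictly inside $Z$ with
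$d(v)=i$. Colour the rest blue. Along a clean blue path from $x_1$, the value
of $d$ grows by at most one per step, so it stays below $i$ on the internal
vertices. By the choice of $j$, no such path reaches
$\{x_{j+1},\dots,x_{n-1}\}$. The Hex lemma thus gives a clean path $P_i$ from
$x_n$ to $\{x_2,\dots,x_j\}$ with $d=i$ on all internal vertices.

Symmetrically, there is a clean path $P'_i$ from $x_1$ to
$\{x_{j'},\dots,x_{n-1}\}$ with $d'=i$ on all internal vertices. The ends of
$P_i$ and $P'_{i'}$ alternate on $Z$ for all $i$ and $i'$. The interiors of
these paths therefore contradict Observation~\ref{obs:cross}.
\end{proof}

\begin{observation}\label{obs:persist}
Consider disjoint connected sets of inner vertices, each containing exactly one
vertex of the first layer. After an edge within one of the sets is reduced,
what remains of each set is connected, and two sets are adjacent if and only if
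they were adjacent before.
\end{observation}
\begin{proof}
A set with a vertex inside a pocket also contains a corner of that pocket, and
the three corners are pairwise adjacent. So emptying a pocket destroys neither
connectivity nor adjacency. The contraction affects neither of them.
\end{proof}

\paragraph{The first phase.}
Let $F$ be the first layer of $G$. The graph $G[F]$ is outerplane, and every
non-triangular face of the frame is an inner face of $G[F]$. Place $F$ on a
line so that the edges of $G[F]$ become non-crossing arcs above it. Each inner
face is then a cycle $x_1<\dots<x_n$, and we call $x_2,\dots,x_{n-1}$ its
\emph{middle} vertices. A vertex is a middle vertex of at most one face, namely
the one directly above it.

We first perform reductions one at a time, in order to decide which vertices to
merge. Apply Lemma~\ref{lem:connect} to a face $x_1\dots x_n$ with $n\ge4$, and
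reduce edges at $x_j$ within the resulting set until only $x_j$ is left. By
Observation~\ref{obs:persist}, $x_j$ is now adjacent to $x_1$ and $x_n$. These
edges are not outside the cycle, since an outside chord would enclose a vertex
of $F$. Continue with $x_1\dots x_j$ and $x_j\dots x_n$, whenever they have at
least four vertices, and treat all faces in this way. The treewidth never
increases, each vertex of $F$ serves as $x_j$ at most once, and at the end the
frame is a triangulation.

For $x\in F$, let $S_x$ consist of $x$ and the vertices contracted into it.
These sets are disjoint and connected in $G$, and $|S_x|\le2k+3$. Their
adjacency graph is planar, so we can colour it properly with six colours. Now
start again from $G$ and treat the colours in turn. In one round, reduce an
edge at $x$ within $S_x$ for each set of the current colour that is not yet a
single vertex. These edges form an induced matching, and $2k+2$ rounds per
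colour suffice. By Observation~\ref{obs:persist}, the resulting frame contains
all edges of the frame obtained in the previous paragraph. Hence it is a
triangulation.

\paragraph{The second phase.}
Call an edge within the first layer \emph{bad} if its ends have no common outer
neighbour. Since the frame is a triangulation, the pockets of a bad edge are
its two incident faces in the frame. So its tips are in the first layer, and
the frame remains a triangulation when the edge is reduced.

Take a maximal matching of bad edges. As above, split it into six induced
matchings, and reduce them in six rounds. By maximality, every remaining bad
edge has an end with at least two outer neighbours. If there is a bad edge,
reduce one. This creates a vertex $z$ adjacent to $A_1$, $A_2$ and $A_3$. No
edge at $z$ is bad. Any other edge of the first layer lies inside a triangle
$zA_iA_j$, so it could be bad only if both ends had a single outer neighbour,
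which we have excluded. Thus the frame is a tripod. The second phase merges at
most three vertices into one, which gives the bound $3(2k+3)=c$.\qed

\subsection{Proof of Proposition~\ref{pro:draw}}

We draw the inner vertices of a triangulation in a standard position that fits
into any triangle. To obtain this drawing, we draw the tripod of
Proposition~\ref{pro:red} and then undo the rounds. The faces of the tripod and
the pockets are filled recursively. Each recursive call loses a factor $\tO(1)$
in the number of options. These losses do not accumulate, because the outer
vertices of one call take no part in the deeper calls.

Put $\alpha_i=i\cdot120^\circ$.

\begin{definition}
A \emph{core} of a triangulation is a placement of its inner vertices in the
unit disc such that all faces with three inner vertices are proper, and every
edge of the rim of $A_i$ has direction within $35^\circ$ of
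$\alpha_i+90^\circ$.
\end{definition}

An \emph{instance} is a triangulation of treewidth at most $k$ with at least
one inner vertex, in which inner vertices have degree at most $\Delta$ and
outer vertices have degree at most $c\Delta$, together with nonnegative weights
on the spokes whose sum is at most $1$.

\begin{lemma}[Core Drawing Lemma]\label{lem:core}
There are a constant $c_0$, a set $\Sigma$ of $\tO(\Delta)$ slopes, and a rule
that assigns a core to every instance, such that:
\begin{enumerate}
\item every rim edge has length at least $\Delta^{-c_0}$;
\item the position of the inner end of a spoke of weight $a$ has $\tO(1/a)$
options;
\item every edge between inner vertices has its slope in $\Sigma$.
\end{enumerate}
\end{lemma}

We first explain how a core is used, and why the proposition follows.

\begin{lemma}\label{lem:insert}
Let $A_1,A_2,A_3$ be placed counterclockwise at the corners of a triangle with
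inradius $\rho$ and largest angle at the corner $h$. Let $\sigma>0$. There is a
map
\[
z\longmapsto h+s(\mathbf n+Qz)
\]
that turns every core into a straight-line embedding with this outer triangle.
Here $\rho/2000<s\le\rho/1000$, the ratio $s/\sigma$ is a power of two,
$\mathbf n$ is an integer vector of length at most $4001$, and $Q$ is a
rotation by a whole number of degrees. If all rim edges of the core have length
at least $\delta$, where $\delta\le1$, then every inner face at an outer vertex
gets area at least $s^2\delta$.
\end{lemma}
\begin{proof}
From the incentre $o$, each side is seen at an angle between $90^\circ$ and
$180^\circ$, which differs from $120^\circ$ by less than $60^\circ$. So the
deviations of the three directions $oA_i$ from the $\alpha_i$ lie in an
interval of length less than $60^\circ$. Choose $Q$ so that each $oA_i$ is
within $30.5^\circ$ of the rotated direction $\alpha_i$. The angle at $h$ is at
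least $60^\circ$, and so $|o-h|\le2\rho$. Choose $s$ as stated, and $\mathbf n$
with $|h+s\mathbf n-o|\le s$.

The image of the unit disc lies within distance $\rho/500$ of $o$. From each of
its points, the direction to $A_i$ is within $31^\circ$ of the rotated
$\alpha_i$. Hence $A_i$ lies to the right of each edge of its rim, and the face
they form has angles between $24^\circ$ and $156^\circ$ at both inner vertices.
The faces with two outer vertices are proper as well. The area bound follows
because the core is at distance at least $998s$ from the sides of the triangle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:draw} from Lemma~\ref{lem:core}]
We may assume that there is an inner vertex. Give each spoke the weight
$1/(3\Delta)$ and insert the core into a fixed equilateral triangle. The spokes
have $\tO(\Delta)$ possible slopes. The other edges use a fixed rotation of
$\Sigma$ and the three slopes of the triangle.
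\end{proof}

It remains to prove the Core Drawing Lemma. We begin with the shape of a
tripod.

\begin{lemma}\label{lem:tripod}
In a tripod, the inner common neighbours of any two outer vertices $A_i,A_j$
form a path, in the order in which their triangles with $A_iA_j$ are nested.
Call it a \emph{leg}, and let it start at the vertex with the largest triangle.
The starting vertices of the three legs either coincide or form a face.
\end{lemma}
\begin{proof}
Call a vertex of the first layer \emph{shared} if it has at least two outer
neighbours. If $u$ is adjacent to $A_i$ and $A_j$, then the triangle $uA_iA_j$
separates the parts of the rim of $A_i$ before and after $u$. Let $u,u'$ be
consecutive shared vertices on this rim. The rim vertices between them have no
outer neighbour except $A_i$. By the definition of a tripod and the separation
just noted, their other neighbours in the frame lie on the rim from $u$ to
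$u'$. So either there are no such vertices, or $\{A_i,u,u'\}$ is a cut. In both
cases $uu'$ is an edge.

The shared vertices on the rim of $A_i$ are those of one leg in reverse order,
followed by those of another leg. Hence the legs are paths, and their starting
vertices are pairwise equal or adjacent. If two are equal, this vertex is
adjacent to all outer vertices and starts all three legs. Otherwise they form a
triangle, which encloses no vertex of the first layer.
\end{proof}

The legs and the central triangle, if there is one, form the \emph{skeleton}.
Every other vertex of the first layer lies inside a triangle formed by a
skeleton edge $v_0v_n$ and an outer vertex $A_i$. The part $v_0,v_1,\dots,v_n$
of the rim of $A_i$ in this triangle induces a triangulated polygon. We call it
a \emph{bubble} with \emph{root} $v_0v_n$, and order its vertices by their
indices.

Let $f=\ell r$ be an edge of a bubble, with $\ell<r$. The \emph{chain} of $f$
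consists of the vertices strictly between $\ell$ and $r$ that are adjacent to
$\ell$ or $r$. It is empty if $f$ is a rim edge, and otherwise it is a path.
Exactly one vertex of this path, the \emph{apex}, is adjacent to both $\ell$
and $r$. Those before the apex are adjacent to $\ell$, and those after it to
$r$. We define \emph{bars} recursively: the root is a bar, and so is every edge
of the chain of a bar. Each of $v_1,\dots,v_{n-1}$ lies in the chain of exactly
one bar. Each face of the bubble consists of a bar and its apex, or of an end
of a bar and an edge of its chain.

The next lemma places a bubble on a line. We write $|f|$ for the distance
between the ends of $f$ in this placement.

\begin{lemma}\label{lem:bubble}
Let the rim edges of a bubble have \emph{masses} at least $\Delta^{-2}$, with
sum $1$. For $0<i<n$, let $m(v_i)$ be the smaller mass of the two rim edges at
$v_i$, and let $w(v_i)\ge0$ be weights whose sum over each chain of a bar is
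$\cO(1)$. One can choose coordinates $0=X(v_0)<\dots<X(v_n)=1$, with
consecutive differences at least $\Delta^{-\cO(1)}$, so that for every bar
$f=\ell r$, and every edge $e$ and vertex $v$ of its chain:
\begin{enumerate}
\item[(a)] $|e|/|f|$ has $\tO(1)$ options;
\item[(b)] $(X(v)-X(\ell))/|f|$ has $\tO(1/w(v))$ options;
\item[(c)] the pair $(X(v),|f|)$ has $\tO(1/m(v))$ options.
\end{enumerate}
\end{lemma}
\begin{proof}
The mass between two vertices is the total mass of the rim between them, and
the mass of a bar is the mass between its ends. We proceed in \emph{stages}. A
stage starts from a bar $f_0$ with a nonempty chain whose ends have been
placed; initially $f_0$ is the root. Within a stage we consider only the part
of the bubble spanned by $f_0$. We rescale so that $f_0$ has mass $1$ and
occupies $[0,R]$, where $R=16M$. Put $\lambda=1-1/R$.

\emph{Ladders.} If the mass to the left of a vertex is $\xi$, its \emph{cell}
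is $\lfloor M\xi\rfloor$. A bar is \emph{long} if its ends are in different
cells, and \emph{short} otherwise. The long bars that join a given pair of
cells are nested, and every bar between two of them joins the same pair. They
therefore form a sequence $e_0,\dots,e_m$ in which $e_t$ is an edge of the
chain of $e_{t-1}$. We call this sequence a \emph{ladder}, and the chain of
$e_m$ its \emph{junction}.

For $t\ge1$, the only long edge in the chain of $e_{t-1}$ is $e_t$. The first
bar of every ladder, apart from $f_0$, is an edge of a junction. The pairs of
cells joined by long bars form an outerplanar graph on at most $M+1$ vertices,
so there are fewer than $2M$ ladders.

\emph{The placement.} Mark the ends of the first bar of each ladder, and the
first and last vertex of each nonempty junction. There are fewer than $8M$
marked vertices. Put the last one at $R$, and the others, in their order, at
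$0,2,4,\dots$.

Consider a ladder with $m\ge1$ and bars $e_t=\ell_tr_t$. Let $i<j$ be the
positions of $\ell_0$ and $r_0$. Let $d$ be the integer strictly between $i$
and $j$ that is divisible by the highest power of two. It is the first multiple
of this power after $i$, and the last one before $j$. Consequently,
\begin{equation}\label{eq:centre}
\text{either one of $i$ and $j$ leaves only $\cO(\log M)$ possibilities for $d$.}
\end{equation}
Let $g_t$ be $M/2$ times the difference of the masses of $e_{t-1}$ and $e_t$.
Since each end stays in its cell, $\sum g_t\le1$. Lemma~\ref{lem:dyadic}, with
zero point weights, gives $0=\tau_0<\dots<\tau_m=1$. Place
\begin{equation}\label{eq:ladder}
\ell_t\ \text{ at }\ d-(d-i)\lambda^{\tau_t},\qquad
r_t\ \text{ at }\ d+(j-d)\lambda^{\tau_t}.
\end{equation}
The left ends increase within $[i,i+1)$, and the right ends decrease within
$(j-1,j]$. All marked vertices strictly between $\ell_0$ and $r_0$ lie strictly
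between $\ell_m$ and $r_m$, so the order of the vertices is respected.

A \emph{run} is a sequence of one of the following three kinds:
\begin{itemize}
\item $\ell_{t-1}$, followed by the chain of $e_{t-1}$ up to $\ell_t$;
\item the chain of $e_{t-1}$ from $r_t$ on, followed by $r_{t-1}$;
\item a maximal path of short edges in a junction.
\end{itemize}
The ends of every run have been placed; in the third case they are consecutive
marked vertices. The mass $\mu$ between the ends of a run is less than $1/M$.
Place its other vertices by Lemma~\ref{lem:dyadic}, scaled to the interval
between its ends. As gap weights use the masses between consecutive vertices
divided by $\mu$, and as point weights use $w$.

Now the chains of all long bars are placed. Their short edges are gaps of runs,
and each of them with a nonempty chain starts a new stage. A short bar has mass
less than $1/M$, so the number of nested stages is at most
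\begin{equation}\label{eq:depth}
D=1+\frac{2\log\Delta}{\log M},\qquad\text{and}\qquad
(\log\Delta)^{\cO(D)}=\tO(1).
\end{equation}

\emph{Distances.} A run of mass $\mu$ in a ladder has
$\tau_t-\tau_{t-1}=\Omega(M\mu)$. Since $1-\lambda^\tau\ge\tau/R$ for
$0\le\tau\le1$, its length is $\Omega(\mu)$. A run in a junction has length
$2$. So a gap of mass $\nu$ in any run has length $\Omega(\nu)$. Two vertices
that are consecutive among those placed so far, and do not form a gap of a run,
are at distance at least $1$. In both cases they occupy an
$\Omega(\nu/M)$-fraction of $[0,R]$, where $\nu$ is the mass between them.
Multiplying over the nested stages, all final distances are at least
$\Delta^{-2}\,\Omega(1/M)^{D}=\Delta^{-\cO(1)}$.

\emph{Properties (a) and (b).} By~\eqref{eq:ladder}, the position of $e_t$
relative to $e_{t-1}$ depends only on $i$, $j$ and $\tau_t-\tau_{t-1}$. The
last number is a power of two with $\cO(\log\Delta)$ options. The positions of
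the marked vertices and of the last bar of a ladder have $M^{\cO(1)}$ options
within the stage. Thus, for a long bar $f$, the marked vertices, long edges and
ends of runs associated with its chain have $\tO(1)$ options relative to $f$.
Relative to its run, the length of a gap has $\cO(\log\Delta)$ options, and the
position of a vertex $v$ has $\cO(1/w(v))$ options. Every bar with a nonempty
chain is long in some stage, so (a) and (b) follow.

\emph{Property (c).} Here we can afford only a power of $\log\Delta$ per stage.
We claim that, within a stage, the interval occupied by a run of mass at least
$\mu$ has $\cO((\log M)/\mu)$ options. We may assume that $\mu<1/M$. A run in a
junction has $\cO(M)$ options. A run of the first kind is determined by $i$,
$d$ and the dyadic interval $[\tau_{t-1},\tau_t]$, which has length
$\Omega(M\mu)$; the value of $j$ is not needed. By~\eqref{eq:centre}, this
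gives
\[
\cO(M)\cdot\cO(\log M)\cdot\cO\bigl(1/(M\mu)\bigr)
\]
options. The second kind is symmetric, and the claim follows.

Within a run of mass between $\mu$ and $2\mu$, a gap of mass at least $\nu$ has
$\cO(\mu/\nu)$ options. Sum over the powers of two $\mu$. We find that a bar of
mass at least $\nu$ which starts a new stage has $\cO((\log\Delta)^2/\nu)$
options for its interval in the current stage.

The same count applies to an unmarked vertex $v$ placed in the stage whose two
rim edges have mass at least $\nu$, since $v$ is an end of a gap of mass at
least $\nu$. A marked vertex has $\cO(M)$ options. Let $v$ be in the chain of
$f$. The data just counted determine $|f|$ once we also know $i$ and $j$ for
the ladder of $f$, and whether it has $m=0$. So the position of $v$ together
with $|f|$ has $\tO(1/\nu)$ options within the stage.

Finally, consider the nested stages leading to $v$; let there be $b\le D$ of
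them. Let $\nu_1,\dots,\nu_{b-1}$ be the ratios of the masses of their
successive starting bars, and let $\nu_b$ be $m(v)$ divided by the mass of the
last starting bar. Then $\nu_1\cdots\nu_b=m(v)$. There are
$(\log\Delta)^{\cO(D)}$ possibilities for this sequence after rounding down to
powers of two. For each of them, the pair $(X(v),|f|)$ has
\[
\tO(1/\nu_b)\prod_{t<b}\cO\bigl((\log\Delta)^2/\nu_t\bigr)
\]
options. By~\eqref{eq:depth}, the total is $\tO(1/m(v))$.
\end{proof}

We can now prove the main lemma.

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We construct the core by induction on the number of vertices, and count the
options afterwards. Given an instance $G$, take $G_0,\dots,G_N$ from
Proposition~\ref{pro:red}, and let $K$ be the frame of $G_N$. We construct
cores of $G_N,G_{N-1},\dots,G_0$ in turn, identifying vertices with their
positions.

The vertices of the first layer of $G_N$, and those later split off from them,
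are called \emph{active}. The other inner vertices are \emph{passive}; they are
placed by recursive calls. Each active vertex $x$ will have a \emph{scale}
$\sigma(x)$ with $\Delta^{-\cO(1)}\le\sigma(x)\le1$. At most one of its active
neighbours will be called its \emph{parent}, and no two vertices will be
parents of each other. We maintain the following property.
\begin{enumerate}
\item[(A)] Every face with three inner vertices, at least one of them active,
has area at least $\Delta^{-\cO(1)}$.
\end{enumerate}

\paragraph{Step 1: weights.}
We define $w_i(x,z)$ for ordered pairs of adjacent inner vertices of $G_i$. Let
$w_0=1/\Delta$ on all pairs. Suppose that the round from $G_{i-1}$ to $G_i$
reduces $xy$, and that $p$ is one of its tips. Set $w_i(x,p)=1$. Let $w_i(p,x)$
be the sum of $w_{i-1}(p,z)$ over $z=x$, $z=y$ and the neighbours $z$ of $p$
inside the pocket $xyp$. All other pairs inherit their weights. Every weight is
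at least $1/\Delta$. Each reduction adds at most $2$ to the total weight of the
merged vertex, so $\sum_zw_i(x,z)\le3c$ for every $x$.

For a corner $u$ of a triangle $T$ of inner vertices of $G_i$, let $W_T(u)$ be
the sum of $w_i(u,z)$ over the neighbours $z$ strictly inside $T$. For an edge
$uv$ in the first layer of $G_N$, let $\widehat w(u,v)$ be $w_N(u,v)$ plus the
sum of $W_T(u)$ over the faces $T$ of $K$ at $uv$ that have three inner
vertices. Then $\sum_v\widehat w(u,v)\le9c$.

The spokes of $G_N$ inherit the weights of the spokes of $G$. Increase each of
these weights by $1/(3c\Delta)$, so that their sum is at most $2$.

\paragraph{Step 2: the tripod.}
Draw the leg shared by $A_i$ and $A_{i+1}$ on the ray from the origin with
direction $\alpha_i+60^\circ$. It starts at the origin if the centre is a
vertex, and at distance $1/4$ if the centre is a triangle. If it has any edges,
it ends at distance $1/2$ and is subdivided by Lemma~\ref{lem:dyadic}. The
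point weights are zero. The gap weight of an edge is a quarter of the total
weight of the spokes at its ends and in its bubbles. Skeleton vertices have
scale $1$ and no parent.

Consider a bubble whose non-root vertices have total spoke weight $a_B$. Give
each of its rim edges the mass $a'/(2a_B)$, where $a'$ is the total spoke
weight of the non-root ends of that edge. The masses have sum $1$ and are at
least $1/(12c\Delta)\ge\Delta^{-2}$. An apex $v$ gets $w(v)=1$ and no parent.
Any other vertex $v$ in the chain of a bar is adjacent to exactly one end $u$
of the bar. We make $u$ the parent of $v$, and set $w(v)=\widehat w(u,v)$.

Apply Lemma~\ref{lem:bubble}, and let $\eta=\Delta^{-\cO(1)}$ be one hundredth
of its lower bound on distances. Let $L$ be the length of the root in the
drawing of the skeleton. Place a vertex $v$ of the chain of $f$ at distance
$LX(v)$ along the directed root and at distance $L\eta(2-|f|)$ to the right of
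it. Set $\sigma(v)=L|f|$.

Each chain is parallel to the root and lies further to the right than its bar,
by at least $\Delta^{-\cO(1)}$. So the faces of the bubble are proper and have
area at least $\Delta^{-\cO(1)}$. All its edges are within $2^\circ$ of the
direction of the root. In particular, the largest angle of each face is at the
second of its three vertices in the order of the bubble.

The skeleton edges facing $A_i$ have directions within $30^\circ$ of
$\alpha_i+90^\circ$, and hence the rim edges of $A_i$ are within $32^\circ$ of
it. Everything lies within distance $3/4$ of the origin. We fix $c_0$ so that
the rim edges in this step always have length at least $2\Delta^{-c_0}$. This
choice does not involve the recursion.

\paragraph{Step 3: filling a triangle.}
Let $T$ be a face of $K$ with three inner vertices, or a pocket, and suppose
that it has vertices inside it in the relevant graph $G_i$. Suppose that $T$
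has been drawn properly, with area at least $\Delta^{-\cO(1)}$ and largest
angle at an active vertex $h$. Give the edge from a corner $u$ to a vertex $z$
inside $T$ the weight
\begin{equation}\label{eq:spoke}
\frac{w_i(u,z)}{3W_T(u)}.
\end{equation}
Then $T$ with its interior is a smaller instance. Indeed, it is a minor of $G$,
its corners have degree at most $c\Delta$, and no vertex inside it has taken
part in a contraction. Insert its core by Lemma~\ref{lem:insert}, with
$\sigma=\sigma(h)$. The triple $(s/\sigma(h),\mathbf n,Q)$ has
$\cO(\log\Delta)$ options. The new faces at the corners have area at least
$s^2\Delta^{-c_0}$, so (A) is preserved.

The faces of $K$ at outer vertices are faces of $G_N$. Filling the other faces
of $K$ therefore gives a core of $G_N$.

\paragraph{Step 4: undoing a round.}
Given the core of $G_i$, consider an edge $xy$ reduced in the preceding round.
Name its tips so that $p$ is not the parent of $x$. Let $\theta\in(0,\pi]$ be
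the angle $pxq$. When the core is inserted into a triangle, this angle contains
a face at the edge $xp$. That face satisfies (A), or has an outer vertex and an
angle of at least $24^\circ$ at $x$. Thus $\theta\ge\Delta^{-\cO(1)}$.

Choose a power of two $\beta\in(\theta/4,\theta/2]$. Take the line through $x$
that enters the angle $pxq$ and makes the angle $\beta$ with $xp$. It separates
$p$ from $q$. Leave $x$ in place, and put $y$ on this line at distance
$\varepsilon_i\sigma(x)$ from $x$, on the side that makes both pockets proper.
Set $\sigma(y)=\sigma(x)$, and call $(y-x)/\sigma(x)$ the \emph{offset}.

Here $\varepsilon_i$ is a sufficiently small fixed power of $1/\Delta$, the
same for all instances. Replacing $x$ by $y$ changes the area of a face with
three inner vertices by $\cO(\varepsilon_i)$. By (A), such faces stay proper
and keep at least half their area. The pockets have area at least
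$\Delta^{-\cO(1)}$, and $xy$ is their shortest side, so their largest angles
are at $x$ or $y$. Fill them by Step~3. There are only $\cO(1)$ rounds, so the
exponents remain bounded. We also require
$\sum_i\varepsilon_i\le\Delta^{-c_0}/100$. Then the rim edges keep their
required directions and have length at least $\Delta^{-c_0}$, and all vertices
stay in the unit disc.

Parents are updated as follows. The former parent of $x$ becomes the parent of
those among $x,y$ that are adjacent to it. A vertex that had parent $x$ and is
not a tip is adjacent to exactly one of $x,y$, which becomes its parent. A tip
that had parent $x$ now has none.

After all rounds are undone, we have a core of $G$ with property~1.

\paragraph{Step 5: counting.}
For an active vertex $x$ and an inner neighbour $z$, define
\[
\type(x,z)=\Bigl(\frac{z-x}{\sigma(x)},\ \frac{\sigma(z)}{\sigma(x)}\Bigr),
\]
omitting the second entry if $z$ is passive. If both vertices are active, then
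$\type(x,z)$ and $\type(z,x)$ determine each other. We shall prove the
following for $i=N,\dots,0$.
\begin{enumerate}
\item[(B)] In $G_i$, if $z$ is not the parent of $x$, then $\type(x,z)$ has
$\tO(1/w_i(x,z))$ options.
\end{enumerate}

\emph{Edges of the tripod.} A skeleton edge has $\cO(\log\Delta)$ options for
its length and $\cO(1)$ for its direction. By Lemma~\ref{lem:bubble}(a), the
type of an edge of a chain has $\tO(1)$ options. Let $u$ be an end of a bar $f$
and let $v$ be a neighbour of $u$ in its chain. If $f$ is in the chain of $f'$,
then $\type(u,v)$ is determined by the direction of the root, by $|f|/|f'|$ and
by $(X(v)-X(u))/|f|$. If $f$ is the root, we use $L$ in place of $|f|/|f'|$.
Hence $\type(u,v)$ has $\tO(1/\widehat w(u,v))$ options, and it has $\tO(1)$
options if $v$ is an apex. This proves (B) for edges within the first layer of
$G_N$.

\emph{Splitting a vertex.} In Step~4 we have $w_i(x,p)=1$. So if (B) holds for
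$(x,p)$, the offset has $\tO(1)$ options, and so do the types of $xy$. Apart
from the reduced edges, every edge of $G_{i-1}$ that is not inside a pocket
comes from an edge of $G_i$. Its types are determined by the old types and at
most one offset. Each of its weights is at most the old weight, unless the old
weight was $1$. Thus (B) passes from the old edge to the new one. The only case
not covered is a tip $p'$ whose parent was $x$. But then $p'$ was not the
parent of $x$ and $w_i(x,p')=1$, so both old types had $\tO(1)$ options.

\emph{Property 2.} Let $v$ be the inner end of a spoke of weight $a$ in $G_N$.
If $v$ is in the skeleton, it has $\cO(1/a)$ options. If $v$ is a non-root
vertex of a bubble, then the root has $\cO(1/a_B)$ options and
$m(v)\ge a/(2a_B)$. By Lemma~\ref{lem:bubble}(c) and the product rule,
$(v,\sigma(v))$ has $\tO(1/a)$ options.

The rounds of the second phase are undone first. Their tips are in the first
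layer, so the two arguments above, applied only to edges within the first
layer, show that their offsets have $\tO(1)$ options. Undoing the first phase
does not move the inner end of any spoke. So the final position is $v$ plus
$\sigma(v)$ times a sum of boundedly many offsets from the second phase. This
proves property~2. The argument has not used any count of options for the
inserted cores, so its constants do not depend on the depth of the recursion.

\emph{Edges created by filling.} In every application of Step~3, and for each
corner $u\ne h$,
\begin{equation}\label{eq:corner}
\type(h,u)\text{ has }\tO(1/W_T(u))\text{ options.}
\end{equation}
If $T$ is a face of $K$, then either this type has $\tO(1)$ options, or $u$ is
the parent of $h$ and $\widehat w(u,h)\ge W_T(u)$.

Now let $T=xyp'$ be a pocket of $G_{i-1}$, and assume (B) for $G_i$. Only
$u=p'$ needs an argument. If $p'$ was not the parent of $x$ in $G_i$, then
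$\type(x,p')$ has $\tO(1)$ options. Otherwise $x$ was not the parent of $p'$,
and (B) for $(p',x)$ gives $\tO(1/w_i(p',x))$ options. Since
$w_i(p',x)\ge W_T(p')$ and the offset has $\tO(1)$ options,
\eqref{eq:corner} follows.

Let $z$ be a neighbour of a corner $u$ inside $T$, with position $\tilde z$ in
the inserted core. Then
\[
\frac{z-u}{\sigma(h)}=\frac{h-u}{\sigma(h)}
+\frac{s}{\sigma(h)}\,(\mathbf n+Q\tilde z).
\]
By property~2 and~\eqref{eq:spoke}, $\tilde z$ has $\tO(W_T(u)/w)$ options,
where $w$ is the weight of $(u,z)$ from Step~1. By~\eqref{eq:corner} and the
product rule, the left-hand side has $\tO(1/w)$ options, jointly with
$\sigma(u)/\sigma(h)$ if $u$ is active. For active $u$ this is (B) for the new
edge, which completes the induction for (B). For passive $u$ it shows that the
slope of $uz$ has $\tO(\Delta)$ options, and such an edge never changes
afterwards.

\emph{Property 3.} All weights from Step~1 are at least $1/\Delta$, and no two
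vertices are parents of each other. So (B) bounds the slopes of all edges of
the core with an active end. Together with the edges from passive corners into
inserted cores, they have $\tO(\Delta)$ possible slopes over all instances. Let
$\Sigma$ consist of these slopes and their rotations by whole numbers of
degrees. Every remaining edge of the core lies within an inserted core, which
has been scaled, translated and rotated by a whole number of degrees. By
induction its slope is in $\Sigma$.
\end{proof}

This completes the proof of Proposition~\ref{pro:draw}, and with it the proof
of Theorem~\ref{thm:main}.

\section{Conclusion and open problems}

For every fixed treewidth, the worst-case planar and plane slope numbers are
$\Delta^{1+o(1)}$, and one set of slopes serves the whole class.

The main question we leave is whether $\Delta^{1+o(1)}$ slopes suffice for all
planar graphs. For triangulations, our proof uses the treewidth only through
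Lemma~\ref{lem:connect}, which keeps the number of rounds bounded. That lemma
fails for the boundary of a large triangulated grid. A general proof might
combine our weights with the circle packings used in~\cite{kpp}.

We have also not determined the factor $\Delta^{o(1)}$. In our proof it comes
from balancing the loss $M^{\cO(1)}$ against a loss of $(\log\Delta)^{\cO(1)}$
in each stage of Lemma~\ref{lem:bubble}. It would be interesting to know
whether a power of $\log\Delta$ is enough, even for planar 3-trees.

\end{document}
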